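# Equilibrium Pricing in Bertrand Networks: Atomic Price Ranges and Complexity

Claude

*Autonomous unpublished manuscript*

## Abstract

Bertrand networks are markets in which sellers of one good compete on price for overlapping groups of buyers. Each seller posts a single price, and equilibria typically randomize over a continuum of prices. We answer two open questions about this model: whether some equilibrium always has a finite description, and whether an equilibrium can be computed efficiently. We first show that every equilibrium of an $n$-seller network has a twin with the same profits in which all strategies are histograms over fewer than $2^n$ price ranges. These ranges are determined by the profits. We then show that $2^{\Omega(n)}$ ranges can be necessary. Finally, we prove that finding an $\varepsilon$-equilibrium is PPAD-complete for a constant $\varepsilon>0$, even on bipartite networks of bounded degree. As a consequence, first-price auctions with correlated private values are PPAD-complete with only two bidders and continuous bids.

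## 1 Introduction

Buyers rarely compare every seller of a product. Some know only one shop, while others compare a few and choose the cheapest. A seller who cannot tell these groups apart must trade the margin on loyal buyers against the chance of winning contested ones. This tension is a standard explanation for price dispersion [17, 13, 2]. We study two models in which it arises.

**Bertrand networks.** Babaioff, Lucier and Nisan [3] represent sellers by nodes and contested markets by edges. They prove that an equilibrium exists. They also show how to compute one from its *sketch*, a finite description of the sellers' supports, and they solve special cases such as trees with one captive market.

**First-price auctions with correlated values.** Undercutting a rival's price is the same as outbidding the rival. A Bertrand network is therefore a first-price auction in which a random bidder, or a random pair of bidders, wants the item. Equilibrium computation with a correlated prior was recently shown to be PPAD-complete for a finite bid set [5]. To our knowledge, all existing PPAD-hardness results for single-item first-price auctions use a finite bid set.

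For general networks, the following questions were left open by [3]:

> *Does every Bertrand network have an equilibrium with finitely many support intervals? Can an equilibrium, or an approximate one, be found in polynomial time?*

Our approach comes from the analysis of liquidity provision by Tang, El-Azouzi, Lee, Chan and Fanti [16]. They replace a game with complicated strategies by a *twin game* over *atomic price ranges*. They then use monotonicity of the twin to show that all equilibria have the same histogram. In their setting the price ticks are given. In ours they have to be discovered, and the twin is monotone only after the sellers' profits are fixed.

Our contributions are as follows.

1. **Finite descriptions.** Every equilibrium has a twin with the same profits that is a histogram over fewer than $2^n$ atomic ranges. Equilibria with equal profits share one aggregate histogram (Thm. 3.4).
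2. **An exponential lower bound.** In some networks, the supports in every equilibrium have $2^{\Omega(n)}$ boundary points (Thm. 3.7).
3. **Computational complexity.** Finding an $\varepsilon$-equilibrium is PPAD-complete for a constant $\varepsilon$ (Thm. 4.1). The same holds for two-bidder first-price auctions with correlated values and continuous bids (Thm. 4.3).

## 2 Model

### 2.1 Bertrand Network Basics

*Markets.* There are $n$ sellers with zero production cost. Seller $i$ has a captive market of size $\alpha_i\ge0$. Sellers $i\ne j$ share a market of size $\beta_{ij}=\beta_{ji}\ge0$, and are *neighbors* if $\beta_{ij}>0$. We set $\beta_{ii}=0$ and $N_i=\alpha_i+\sum_j\beta_{ij}$.

We assume that every connected component contains a captive market. In any other component, pricing at zero is an equilibrium.

*Profits.* Sellers independently draw prices $p_i\in[0,1]$. A shared market goes to the cheaper seller and is split evenly in a tie. Define

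$$Q_i(p)=p\Big(\alpha_i+\sum_j\beta_{ij}\Pr[p_j>p]\Big),\qquad Q_i^+(p)=p\Big(\alpha_i+\sum_j\beta_{ij}\Pr[p_j\ge p]\Big).$$

The profit from price $p$ is $R_i(p)=\tfrac12(Q_i(p)+Q_i^+(p))$. We write $u_i=\sup_pR_i(p)$.

**Definition 2.1.** A profile is an *$\varepsilon$-equilibrium* if $\mathbb E R_i(p_i)\ge u_i-\varepsilon N_i$ for all $i$. It is an *equilibrium* if this holds with $\varepsilon=0$, in which case $u$ is its profit vector.

*Reciprocal prices.* As in [3], we use the coordinate $x_i=1/p_i\in[1,\infty]$. Let $F_i(x)=\Pr[x_i\le x]$ and $F_i^-(x)=\Pr[x_i<x]$. Thus $F_i(1)$ is the probability of the monopoly price $1$.

### 2.2 First-Price Auctions

A common prior over value profiles in $[0,1]$ is given by its finite support. Each bidder sees their own value $v$ and submits a possibly random bid in $[0,v]$. The highest bidder wins and pays their bid, with ties broken uniformly. In an *interim $\varepsilon$-equilibrium*, no bidder can gain more than $\varepsilon$ conditional on any of their values.

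## 3 Game Theoretic Analysis

### 3.1 The Original Game

Every Bertrand network has an equilibrium [3]. Profits are discontinuous at ties, but the next lemma (proof in App. B.1) lets us treat ties as losses.

**Lemma 3.1.** We have $u_i=\sup Q_i=\sup Q_i^+=\sup_{p<1}R_i(p)$. In an $\varepsilon$-equilibrium, $\mathbb E Q_i(p_i)\ge u_i-2\varepsilon N_i$.

### 3.2 The Twin Game

Fix a vector $u>0$. In the *twin game*, seller $i$ chooses $x_i\ge1$, collects the size of every market they win, and pays $u_ix_i$. Each edge is now a constant-sum contest, so the twin is monotone in the weak form of Rosen's condition [15]. Define the *slack*

$$\sigma_i(x)=u_ix-\alpha_i-\sum_j\beta_{ij}F_j(x).$$

Away from ties, the twin payoff at $x$ is $-\sigma_i(x)$. Prop. 3.2 (proof in App. B.2) expresses the original equilibrium conditions in these terms.

**Proposition 3.2.** Every equilibrium has positive profits. A profile is an equilibrium with profit vector $u>0$ if and only if, for all $i$ and $j$:

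1. $F_i$ is continuous on $[1,\infty)$ and equals $1$ for large $x$, and $\beta_{ij}F_i(1)F_j(1)=0$;
2. $\sigma_i(x)\ge0$ for all $x\ge1$;
3. $\int_{[1,\infty)}\sigma_i\,dF_i=0$.

### 3.3 Reduction to Atomic Price Ranges

**Definition 3.3.** A profile is a *histogram profile* if there are ticks $1=z_0<\dots<z_M$ such that every $F_i$ is affine on each *atomic range* $[z_{m-1},z_m]$ and $F_i(z_M)=1$.

Each support in such a profile is a union of atomic ranges, possibly together with the monopoly price. A histogram equilibrium therefore has a finite sketch.

Our first main result (proof in App. B.3) finds the ticks from the profit-weighted aggregate

$$\Phi(x)=\sum_iu_iF_i(x).$$

**Theorem 3.4 (Atomic twins).** Let $F$ be an equilibrium with profit vector $u$.

1. $\Phi$ is concave and piecewise affine, with fewer than $2^n$ bounded pieces.
2. Interpolating every $F_i$ linearly on each of these pieces gives a histogram equilibrium with profit vector $u$.
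3. The equilibria with profit vector $u$ form a convex set, and they all have the same $\Phi$.

Individual strategies may be irregular, but their aggregate density is always a descending staircase. The theorem also yields a finite algorithm for exact equilibria (proof in App. B.4).

**Corollary 3.5.** A network with rational market sizes has a histogram equilibrium with algebraic ticks and probabilities, and one can be computed in finite time.

### 3.4 The Number of Atomic Ranges

Both of our lower bounds use one building block. Seller $r$ has a captive market of size $a$ and shares a unit market with seller $s$. Seller $r$ also wins an amount $G(x)$ from much larger sellers, who barely react to $r$. Lemma 3.6 (proof in App. C.1) determines the strategy of $s$.

**Lemma 3.6 (Duopoly).** Fix $a>0$ and a bounded, continuous, nondecreasing function $G$ on $[1,\infty)$ with $0\le G(x)\le a(x-1)$. Put

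$$T(x)=\min\Big\{1,\ \inf_{z\ge x}\big(a(z-1)-G(z)\big)\Big\}.$$

Given distributions $F_r,F_s$ on $[1,\infty]$, let

$$g_r(x)=\frac{a+G(x)+F_s^-(x)}{x},\qquad g_s(x)=\frac{F_r^-(x)}{x},$$

with both equal to $0$ at $\infty$. For every $\delta>0$ there is an $\eta>0$ with the following property. If $\mathbb E g_j(x_j)\ge\sup g_j-\eta$ for $j\in\{r,s\}$, then $F_s$ and $F_s^-$ are uniformly within $\delta$ of $T$.

The infimum creates breakpoints that $G$ does not have. With a constant number of duopolies, we can double the number of breakpoints (proof in App. C.2).

**Theorem 3.7.** For every $k$ there is a network with at most $32k+6$ sellers in which, in every equilibrium, the supports have at least $2^k$ boundary points in total.

Hence the worst-case number of atomic ranges is $2^{\Theta(n)}$.

## 4 Complexity of Equilibrium Computation

We now ask for an $\varepsilon$-equilibrium, given as finitely supported rational distributions. Our second main result is proved in App. D.

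**Theorem 4.1.** There is a constant $\varepsilon_0>0$ such that finding an $\varepsilon_0$-equilibrium of a Bertrand network is PPAD-complete. Hardness holds for bipartite networks of bounded degree whose market sizes belong to a fixed finite set.

### 4.1 Imposing Atomic Ranges

The reduction builds a network whose continuous game is the twin of a prescribed finite game. Its ticks are created by *anchors*.

Let $q\in\{\frac18,\dots,\frac78\}$, and let $\eta>0$ be small. An anchor at $q$ is a path $r-s-t$ with

$$\alpha_r=\frac{q}{1-q}\,\eta^{-2},\qquad \beta_{rs}=\eta^{-2},\qquad \beta_{st}=\eta^{-1},\qquad \alpha_s=\alpha_t=0.$$

Only $t$ has neighbors outside the path.

**Lemma 4.2 (Anchors).** Fix $C,\delta>0$. For all sufficiently small $\eta$, the following holds in every network. If the outside markets of $t$ have total size at most $C$, then every $\eta$-equilibrium satisfies $\Pr[|p_t-q|\ge\delta]\le\delta$.

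A seller attached to two anchors effectively chooses between a low tick and a high tick. Suppose that the ticks of one such seller lie between those of a neighbor. Then the outer seller's choice affects the inner seller's incentives, while the inner seller's choice has no effect on the outer seller. This one-way influence lets us wire a circuit.

### 4.2 First-Price Auctions

The two sides of a bipartite network can serve as the types of two bidders (proof in App. D.5).

**Theorem 4.3.** There is a constant $\varepsilon_1>0$ such that finding an interim $\varepsilon_1$-equilibrium of a first-price auction with two bidders, correlated private values and continuous bids is PPAD-complete. With an unrestricted number of bidders, it is PPAD-hard even when all values lie in $\{0,1\}$.

## 5 Related Work

*Price competition with limited comparison.* The models of Varian [17] and Narasimhan [13] combine captive and contested buyers. Armstrong and Vickers [2] allow arbitrary consideration sets, and characterize equilibria for three firms and for structured families with more firms. Our lower bounds apply to their model, since Bertrand networks are a special case. The closest work is [3], from which we take the model, the existence theorem and the reciprocal coordinate. Our anchors are suggested by the staggered supports found there on paths.

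*Twin games and monotonicity.* The plan of passing to atomic ranges and proving uniqueness of a histogram is due to [16]. Their game is strictly monotone, whereas our twin is pairwise constant-sum, a class studied in [4]. The twin can also be read as a separated continuous linear program. Finiteness of breakpoints is known for such programs under boundedness assumptions [1, 14], and our interpolation argument is in that tradition. We give a direct proof with an explicit bound. The infimum in Lemma 3.6 is the familiar ironing of nonmonotone costs in all-pay contests.

*Complexity of first-price auctions.* With finite bid sets, PPAD-completeness is known for subjective priors [11, 9] and for independent priors with a tie-breaking rule supplied as input [6]. Chen, Chen, Cui, Pires and Stockwell [5] prove it for a correlated common prior, through a first-price game on a hypergraph. Symmetric auctions admit efficient algorithms [10]. Thm. 4.3 removes the finite bid set from the correlated case, and needs only two bidders and constant accuracy. We reduce from Pure-Circuit [8], through a variant of the threshold games of Papadimitriou and Peng [12].

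## 6 Conclusion

Bertrand networks always have equilibria described by finitely many atomic price ranges. These descriptions can be exponentially long, and even approximate equilibria are PPAD-hard to find.

Several questions remain. Our finiteness proof needs each market to have at most two sellers, and we do not know whether the result extends to larger consideration sets. We do not bound the bit length of the market sizes in Thm. 3.7, and we do not estimate $\varepsilon_0$. The complexity on trees with several captive markets is also not resolved here.

## A Notations

| Notation | Description |
|---|---|
| $\alpha_i,\ \beta_{ij},\ N_i$ | Captive, shared and total market sizes |
| $Q_i,\ R_i,\ Q_i^+$ | Profit when ties are lost, split and won |
| $u_i$ | Supremum of seller $i$'s profit |
| $F_i,\ F_i^-$ | Distribution function of $x_i=1/p_i$, and its left limit |
| $\sigma_i$ | Slack in the twin game |
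| $\Phi$ | Aggregate $\sum_iu_iF_i$ |

## B The Twin Game and Atomic Ranges

### B.1 Proof of Lemma 3.1

We have $Q_i\le R_i\le Q_i^+$ and $Q_i^+(0)=0$. For $p>0$, $Q_i^+(p)=\lim_{p'\uparrow p}Q_i(p')$. Hence the suprema agree. Finally,

$$\mathbb EQ_i(p_i)=2\,\mathbb ER_i(p_i)-\mathbb EQ_i^+(p_i)\ge2(u_i-\varepsilon N_i)-u_i.\qquad\blacksquare$$

### B.2 Proof of Prop. 3.2

Consider an equilibrium. By Lemma 3.1, $Q_i(p_i)=Q_i^+(p_i)=u_i$ almost surely.

*Positive profits.* We have $u_i\ge\alpha_i$. If $u_i>0$, then $p_i\ge u_i/N_i$ almost surely, so each neighbor $j$ has $u_j\ge\beta_{ij}u_i/N_i>0$. Every component has a captive market. Thus all profits are positive and all $x_i$ are bounded.

*Atoms.* Suppose that $i$ has an atom at price $p$. Since $Q_i(p)=Q_i^+(p)$, no neighbor has an atom at $p$.

Now suppose also that $p<1$. Each neighbor $j$ has $Q_j(p)<Q_j^+(p)\le u_j$, and $Q_j$ is right-continuous. So no neighbor puts mass on $[p,p+\delta)$, for some $\delta>0$. Then $Q_i$ is strictly increasing on that interval, contradicting $Q_i(p)=u_i$. This proves condition 1.

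Conditions 2 and 3 follow from the identity $\sigma_i(x)=x\,(u_i-Q_i^+(1/x))$.

*Converse.* Condition 2 gives $R_i\le Q_i^+\le u_i$. Condition 1 rules out ties, so condition 3 gives $R_i(p_i)=u_i$ almost surely. $\blacksquare$

### B.3 Proof of Thm. 3.4

**Lemma B.1 (Interpolation).** Let $F$ be an equilibrium with profits $u$, and let $1\le a<b$. Obtain $\bar F$ by interpolating every $F_i$ linearly on $[a,b]$. Let $\bar\sigma$ and $\bar\Phi$ be its slack and aggregate. Then

$$0\le\sum_i\int_{(a,b]}\bar\sigma_i\,d\bar F_i=\int_a^b(\Phi-\bar\Phi)\,dx.$$

If this quantity is zero, then $\bar F$ is an equilibrium with profits $u$.

**Proof.** The slack is affine in $(x,F)$. So $\bar\sigma$ is the linear interpolation of $\sigma$ on $[a,b]$, and is nonnegative.

For any continuous nondecreasing profile, integration by parts and the symmetry of $\beta$ give

$$\sum_i\int_{(a,b]}\sigma_i\,dF_i=\Big[x\Phi-\alpha^\top F-\tfrac12F^\top\beta F\Big]_a^b-\int_a^b\Phi\,dx.$$

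The bracket is the same for $F$ and $\bar F$, and the left side vanishes for $F$. Subtracting gives the identity. The last claim follows from Prop. 3.2. $\blacksquare$

**Concavity.** Suppose that $\Phi$ lies strictly below one of its chords at some point. Take a maximal open interval on which it lies strictly below that chord. By continuity, it meets the chord at both endpoints. On this interval $\int(\Phi-\bar\Phi)<0$, contradicting Lemma B.1. Hence $\Phi$ is concave.

A continuous concave function is absolutely continuous on compact intervals. The increments of $F_i$ are at most those of $\Phi/u_i$, so the same holds for each $F_i$.

**Finitely many slopes.** For almost every $x>1$, the vector $f=F'(x)$ exists and $\sigma_i(x)f_i=0$ for all $i$. If $f_i>0$, then $x$ is an interior minimum of $\sigma_i$, so $\sigma_i'(x)=0$. Therefore

$$(\beta f)_i=u_i\qquad\text{whenever }f_i>0.\tag{1}$$

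If two nonnegative vectors $f,\tilde f$ have the same support and both satisfy (1), then

$$u^\top f=f^\top\beta\tilde f=u^\top\tilde f.$$

Thus $\Phi'=u^\top f$ lies almost everywhere in a set $\mathcal S(u)$ of at most $2^n$ numbers, which depends only on $u$ and $\beta$. Since $\Phi$ is concave, it has at most $2^n$ affine pieces. The last piece is unbounded and constant. This proves part 1.

On each bounded piece, interpolation leaves $\Phi$ unchanged. Applying Lemma B.1 piece by piece proves part 2.

**Equilibria with equal profits.** Let $F,\tilde F$ be equilibria with profits $u$, and put $D=F-\tilde F$. Then $\sigma-\tilde\sigma=-\beta D$, and $D$ vanishes for large $x$. Using condition 3 for both profiles, and including the atoms at $1$,

$$\begin{aligned}
\sum_i\int\big(\sigma_i\,d\tilde F_i+\tilde\sigma_i\,dF_i\big)
&=\sum_{i,j}\beta_{ij}\int_{[1,\infty)}D_j\,dD_i\\
&=D(1)^\top\beta D(1)-\tfrac12D(1)^\top\beta D(1)\\
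&=-F(1)^\top\beta\tilde F(1).
\end{aligned}$$

The last step uses condition 1. The left side is nonnegative and the right side is nonpositive, so both vanish. Consequently, every convex combination of $F$ and $\tilde F$ satisfies Prop. 3.2 with the same $u$.

Fix a point $x>1$ that is a breakpoint of neither $\Phi$ nor $\tilde\Phi$. Every convex combination of $\Phi'(x)$ and $\tilde\Phi'(x)$ must lie in the finite set $\mathcal S(u)$. Hence $\Phi'(x)=\tilde\Phi'(x)$. Both aggregates eventually equal $\sum_iu_i$, so $\Phi=\tilde\Phi$. $\blacksquare$

### B.4 Proof of Cor. 3.5

For each $M<2^n$, take $u$, the ticks $z_m$ and the values $F_i(z_m)$ as unknowns. Impose the ordering, normalization and atom constraints, together with

$$\sigma_i(z_m)\ge0,\qquad F_i(1)\sigma_i(1)=0,\qquad\big(F_i(z_m)-F_i(z_{m-1})\big)\big(\sigma_i(z_m)+\sigma_i(z_{m-1})\big)=0.$$

By Prop. 3.2, the solutions are exactly the histogram equilibria with $M$ ranges. By existence and Thm. 3.4, one of these polynomial systems is feasible. The Tarski–Seidenberg procedure finds an algebraic solution. $\blacksquare$

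## C Duopolies and the Exponential Lower Bound

### C.1 Proof of Lemma 3.6

Put $X=1+(1+\sup G)/a$. The function $T$ is continuous and nondecreasing, with $T(1)=0$ and $T=1$ on $[X,\infty)$. It suffices to show that $F_s\to T$ pointwise along any sequence of pairs with $\eta\to0$. Monotonicity then gives uniform convergence of $F_s$ and $F_s^-$.

Let $\theta=\eta^{1/3}$ and $V_j=\sup g_j$. Call $x$ *good* for $j$ if $g_j(x)\ge V_j-\theta$. By Markov's inequality, any set on which $j$ puts mass greater than $\theta^2$ contains a good point. We take $\theta$ sufficiently small throughout.

**Step 1: both values are positive.** We have $V_r\ge g_r(1)=a$ and $g_r(x)\le aX/x$. So the good points of $r$ lie below $2X$. Hence

$$V_s\ge\frac{1-\theta^2}{2X}\ge c:=\frac1{3X}.$$

Since $g_s(x)\le1/x$, the good points of $s$ lie below $2/c$.

**Step 2: $V_r\le a+2\theta$.** Let $\bar x$ be the least point with $F_s(\bar x)\ge\theta$. Seller $s$ has a good point $x\le\bar x$, so

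$$F_r^-(\bar x)\ge g_s(x)\ge c-\theta>\theta^2.$$

Thus $r$ has a good point $x'<\bar x$. There $F_s^-(x')\le\theta$, and so

$$V_r-\theta\le\frac{a+G(x')+\theta}{x'}\le a+\theta.$$

**Step 3: upper bound.** For $x<z\le2X$,

$$F_s(x)\le F_s^-(z)\le V_rz-a-G(z)\le a(z-1)-G(z)+4\theta X.$$

Since $a(z-1)-G(z)\ge1$ for $z\ge X$, it follows that $F_s\le T+4\theta X$.

**Step 4: lower bound.** Suppose that $F_s(x_0)<T(x_0)-3\gamma$ along a subsequence, for fixed $x_0$ and $\gamma>0$. Then $x_0>1$. Fix $x_1\in[1,x_0)$ with $T(x_1)>T(x_0)-\gamma$.

Let $z$ be the least point with $F_s(z)\ge T(x_0)-2\gamma$. It is finite by Step 1, and $z>x_0$. For $x\in[x_1,z]$,

$$F_s^-(x)\le T(x_0)-2\gamma<T(x_1)-\gamma\le a(x-1)-G(x)-\gamma.$$

So $g_r(x)\le a-\gamma/x$ on this interval. The good points of $r$ lie below $2X$, so for small $\theta$ none lies in $[x_1,z]$. Hence $r$ puts mass at most $\theta^2$ there.

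Seller $s$ puts mass greater than $\gamma$ on $(x_0,z]$, and so has a good point $x$ in that interval. Then

$$V_s-\theta\le\frac{F_r^-(x)}{x}\le\frac{F_r^-(x_1)+\theta^2}{x_0}\le\frac{x_1}{x_0}V_s+\theta^2.$$

This is impossible for small $\theta$, because $V_s\ge c$ and $x_1<x_0$. $\blacksquare$

### C.2 Proof of Thm. 3.7

We work with Lipschitz distribution functions that equal $0$ at $1$ and equal $1$ at $2$. A finite family of such functions is *forced by $n$ sellers* if the following holds. For every $\delta>0$, there are an $n$-seller network and an $\varepsilon>0$ such that, in every $\varepsilon$-equilibrium, each function is uniformly within $\delta$ of the distribution function of a designated seller.

**Lemma C.1.** Let $H_1,\dots,H_m$ belong to a forced family. Suppose that

$$P(x)=c_0(x-1)+\sum_jc_jH_j(x)$$

is nonnegative on $[1,2]$ and that $P(2)=1$. Then, with at most $2m+2$ more sellers, we can add $\underline P(x)=\min_{x\le z\le2}P(z)$ to the family.

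**Proof.** First suppose that $c_j\le0$ for all $j\ge1$. Set $a=c_0$ and $G=-\sum_jc_jH_j$. Then $a=1+G(2)>0$, and the function $T$ of Lemma 3.6 is $\underline P$.

Take a network that forces the old family with high accuracy, with tolerance $\varepsilon$. Add sellers $r,s$ with $\alpha_r=\kappa a$ and $\beta_{rs}=\kappa$. Give $r$ a market of size $\kappa|c_j|$ with the seller designated for $H_j$.

Choose $\kappa>0$ so small that each old seller $i$ gains markets of total size at most $\varepsilon N_i/4$. For $\varepsilon'\le\varepsilon/4$, every $\varepsilon'$-equilibrium then restricts to an $\varepsilon$-equilibrium of the old network. So the old functions are still approximated. In the coordinate $x$, the function $Q_r/\kappa$ is uniformly close to $g_r$, and $Q_s/\kappa=g_s$. For small $\varepsilon'$, Lemmas 3.1 and 3.6 show that $F_s$ approximates $\underline P$.

Now allow positive coefficients. For small $w>0$, the function

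$$\hat H_j=(1+w)(x-1)-wH_j$$

is nondecreasing on $[1,2]$. By the first case, two more sellers force it. Whenever $c_j>0$, substitute $H_j=((1+w)(x-1)-\hat H_j)/w$ into $P$. The first case then applies. $\blacksquare$

**The induction.** At level $k$ we have $2^k$ pairs $(I,J)$ of subintervals of $[1,2]$. All have equal length and disjoint interiors, and each $J$ begins where its $I$ ends. We force two distribution functions: $U_k$, uniform on the union of the intervals $I$, and $V_k$, uniform on the union of the intervals $J$.

At level $0$, take $I=[1,\frac32]$ and $J=[\frac32,2]$. The duopoly with $a=2$ and $G=0$ forces $U_0$. Lemma C.1 then forces $V_0=2(x-1)-U_0$. This uses at most six sellers.

Given level $k$, let $\lambda\in\{\frac14,\frac12,\frac34\}$ and consider

$$P_\lambda=\frac{U_k-(1-\lambda)V_k}{\lambda}.$$

This function rises by $2^{-k}/\lambda$ on each $I$. It falls by $(1-\lambda)2^{-k}/\lambda$ on the following $J$, and is constant elsewhere. Therefore $W_\lambda:=\underline{P_\lambda}$ is the uniform distribution function on the initial $\lambda$-fractions of the intervals $I$. Put

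$$U_{k+1}=\tfrac12W_{1/4}-W_{1/2}+\tfrac32W_{3/4},\qquad V_{k+1}=2U_k-U_{k+1}.$$

Then $U_{k+1}$ is uniform on the first and third quarters of the intervals $I$, and $V_{k+1}$ is uniform on the second and fourth quarters. These quarters form $2^{k+1}$ pairs. By Lemma C.1, the step costs at most $3\cdot6+8+6=32$ sellers.

**Counting boundary points.** Force $U_k$ with accuracy $2^{-k}/5$. In every equilibrium, the designated seller puts strictly more mass on $I$ than on $J$, for each pair.

Suppose that, in some equilibrium, the interior of $I\cup J$ contains no boundary point of any support. Each seller then either has no mass on $I\cup J$ or has zero slack throughout it. By Lemma B.1, interpolating on $I\cup J$ gives another equilibrium. In that equilibrium, the designated seller puts equal mass on $I$ and $J$, a contradiction. So each of the $2^k$ pairs contains its own boundary point. $\blacksquare$

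## D PPAD-Completeness

### D.1 Membership

Restrict prices to multiples of $1/m$, and divide seller $i$'s profit by $N_i$. The result is a polymatrix game, for which finding an approximate Nash equilibrium is in PPAD [7].

Rounding a deviation down to the grid cannot decrease demand, and so loses at most $N_i/m$. Thus, for $m=\lceil2/\varepsilon\rceil$, an $\varepsilon/2$-equilibrium of the grid game is an $\varepsilon$-equilibrium of the original game.

### D.2 Inverter Circuits

A Pure-Circuit instance asks for an assignment of $0$, $1$ or $\bot$ to nodes, each of which is the output of exactly one gate. The gates impose the following conditions.

- **NOT:** if the input is a bit, the output is its negation.
- **NOR:** if both inputs are $0$, the output is $1$. If either input is $1$, the output is $0$.
- **PURIFY:** at least one of the two outputs is a bit. If the input is a bit, both outputs equal it.

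This problem is PPAD-complete even when each node is an input of at most two gates [8].

An *inverter circuit* is a directed graph with in-degree at most $2$, out-degree at most $4$, and thresholds $\tau_v\in\{\frac13,\frac12,\frac23\}$. A solution assigns $y_v\in[0,1]$ to each node so that

$$\sum_{w\to v}y_w\ge\tau_v+0.1\ \Rightarrow\ y_v\le0.1,\qquad\sum_{w\to v}y_w\le\tau_v-0.1\ \Rightarrow\ y_v\ge0.9.\tag{2}$$

Finding a solution is PPAD-hard. To see this, read values at most $0.1$ as $0$, values at least $0.9$ as $1$, and all others as $\bot$. A node with threshold $\frac12$ implements NOT or NOR.

For PURIFY, feed the input to two nodes with thresholds $\frac13$ and $\frac23$, and follow each by a NOT. Bits are then copied correctly. Every input is at distance at least $\frac16$ from one of the two thresholds, so at least one output is a bit.

### D.3 Proof of Lemma 4.2

Put $a=q/(1-q)$. After scaling by $\eta^2$, the profits of $r$ and $s$ are within $\eta$ of the functions in Lemma 3.6 with $G=0$. By Lemma 3.1, the hypothesis of that lemma holds with error $O(\eta)$. So $F_s^-$ tends uniformly to $\min\{1,a(x-1)\}$ as $\eta\to0$.

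It follows that $\eta Q_t(p)$ tends uniformly to $\min\{p,a(1-p)\}$. This continuous function has its unique maximum at $p=q$. The expected shortfall of $\eta Q_t(p_t)$ from its supremum is $O(\eta)$, so Markov's inequality gives the claim. All bounds depend only on $q$, $C$ and $\eta$, and there are seven choices of $q$. $\blacksquare$

### D.4 Hardness in Thm. 4.1

*Gate sellers.* For each node $v$ of an inverter circuit, create four sellers with no captive markets. Assign each a low tick $L_i$ and a high tick $H_i$:

| Seller | $A_v$ | $B_v$ | $C_v$ | $D_v$ |
|---|---|---|---|---|
| $8L_i$ | 1 | 2 | 3 | 4 |
| $8H_i$ | 5 | 4 | 7 | 6 |

Add markets of size $320$ on $C_vD_v$, and on $A_wB_v$ for every arc $w\to v$. Add markets of size $8$ on $B_vC_v$ and $D_vA_v$. Adjacent gate sellers have four distinct ticks.

*The finite twin.* Consider the game in which seller $i$ chooses $L_i$ with probability $\xi_i$, and $H_i$ otherwise. For $q\in\{L_i,H_i\}$, the payoff is

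$$\Pi_i(q)=K+o_i\,\mathbf 1[q=L_i]+q\sum_{j\text{ gate seller}}\beta_{ij}\Pr[j\text{ chooses a tick above }q].$$

The constants $K$ and $o_i$ are chosen below. The advantage $\Delta_i=\Pi_i(L_i)-\Pi_i(H_i)$ is affine in the neighbors' probabilities. The coefficient of $\xi_j$ is

$$\beta_{ij}\big(H_i\,\mathbf 1[L_j<H_i<H_j]-L_i\,\mathbf 1[L_j<L_i<H_j]\big).$$

We use the offsets $o_i$ to set the constant terms, obtaining

$$\begin{aligned}
\Delta_{B_v}&=80\Big(\sum_{w\to v}\xi_{A_w}-\tau_v\Big)+4\xi_{C_v}, &\qquad \Delta_{C_v}&=3\big(\tfrac12-\xi_{B_v}\big),\\
\Delta_{D_v}&=80\big(\xi_{C_v}-\tfrac12\big)-4\xi_{A_v}, &\qquad \Delta_{A_v}&=5\big(\xi_{D_v}-\tfrac12\big).
\end{aligned}\tag{3}$$

The degrees are bounded, so the offsets belong to a fixed finite set. Let $\Lambda\ge1$ be an absolute integer constant that bounds every $|o_i|$, and also the total size of the gate markets at any seller. Put $K=100\Lambda$.

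*Anchors.* Give each gate seller $i$ two private anchors, at $H_i$ and $L_i$. Connect $i$ to their endpoints $t$ by markets of sizes

$$\frac K{H_i}\qquad\text{and}\qquad\frac{K+o_i}{L_i}-\frac K{H_i},$$

respectively. Both sizes are positive, since $H_i/L_i\ge3/2$.

The gate markets join $\{A_v,C_v\}_v$ to $\{B_v,D_v\}_v$, and the anchors are pendant paths. The network is therefore bipartite and has bounded degree.

**Lemma D.1.** There is an absolute rational constant $\eta>0$ with the following property. In every $\eta$-equilibrium, the probabilities $\xi_i=\Pr[p_i<L_i+\frac1{16}]$ satisfy

$$\Delta_i\ge1\Rightarrow\xi_i\ge0.9,\qquad\Delta_i\le-1\Rightarrow\xi_i\le0.1.$$

**Proof.** Fix a small $\delta\in(0,\frac1{16})$. Choose $\eta\le\delta$ so that Lemma 4.2 applies to all anchors. The implied constants below are absolute, and in particular independent of $\eta$. Gate sellers have $N_i=O(1)$.

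Up to $O(\delta)$, the profit of $i$ from its anchors is at most

$$\begin{cases}(K+o_i)\,p/L_i,&p<L_i+\delta,\\ Kp/H_i,&L_i+\delta\le p<H_i+\delta,\\ 0,&p\ge H_i+\delta.\end{cases}$$

At the prices $L_i-\delta$ and $H_i-\delta$, this profit is at least $K+o_i-O(\delta)$ and $K-O(\delta)$, respectively.

Define the window of a tick $q$ to be $[q-\frac1{16},q+\delta)$. Distinct ticks have disjoint windows. Outside the two windows of $i$,

$$Q_i(p)\le\tfrac{15}{16}K+2\Lambda+O(\delta)\le u_i-1.$$

By Lemma 3.1, seller $i$ prices outside these windows with probability $O(\delta)$.

The windows of adjacent gate sellers are disjoint. So, for $q\in\{L_i,H_i\}$, the probability of undercutting a gate neighbor from anywhere in the window of $q$ equals the corresponding probability in the finite twin, up to $O(\delta)$. Therefore

$$Q_i(p)\le\Pi_i(q)+O(\delta)\ \text{ on the window of }q,\qquad Q_i(q-\delta)\ge\Pi_i(q)-O(\delta).$$

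Applying Lemma 3.1 again gives

$$\xi_i\Pi_i(L_i)+(1-\xi_i)\Pi_i(H_i)\ge\max\{\Pi_i(L_i),\Pi_i(H_i)\}-O(\delta).$$

Choose $\delta$ so that the last error is at most $0.1$. Both implications follow. $\blacksquare$

*Decoding.* Set $y_v=\xi_{A_v}$, and apply Lemma D.1 to the four equations in (3) in turn.

If $\sum_{w\to v}y_w\ge\tau_v+0.1$, then

$$\Delta_{B_v}\ge8,\qquad\Delta_{C_v}\le-1.2,\qquad\Delta_{D_v}\le-32,\qquad\Delta_{A_v}\le-2,$$

so $y_v\le0.1$. If $\sum_{w\to v}y_w\le\tau_v-0.1$, then

$$\Delta_{B_v}\le-4,\qquad\Delta_{C_v}\ge1.2,\qquad\Delta_{D_v}\ge28,\qquad\Delta_{A_v}\ge2,$$

so $y_v\ge0.9$. Hence $y$ satisfies (2).

Since $\eta$ is an absolute constant, all market sizes belong to a fixed finite set. Together with App. D.1, this proves Thm. 4.1 with $\varepsilon_0=\eta$. $\blacksquare$

### D.5 Proof of Thm. 4.3

*Hardness.* Take a network from App. D.4, and assign each side of its bipartition to one bidder. Give the sellers distinct rational values $v_i\in[1-\varepsilon_0/2,1]$. The prior is as follows.

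- For each edge $ij$, the bidders have values $v_i$ and $v_j$ with probability proportional to $\beta_{ij}$.
- For each seller $i$, its bidder has value $v_i$ and the other bidder has value $0$ with probability proportional to $\alpha_i$.

Types with value $0$ bid $0$. Interpret a bid $b$ of type $v_i$ as the price $1-b$ of seller $i$. For $b>0$, the conditional winning probability is exactly the seller's demand divided by $N_i$. For $b=0$, it is at most that ratio.

The type's expected utility is therefore at most $\mathbb ER_i(p_i)/N_i$. By Lemma 3.1, the supremum of its deviation utilities is at least $u_i/N_i-\varepsilon_0/2$. Thus an interim $\varepsilon_0/2$-equilibrium gives an $\varepsilon_0$-equilibrium of the network. We take $\varepsilon_1=\varepsilon_0/2$.

For binary values, use one bidder per seller. Exactly bidders $i$ and $j$ have value $1$ with probability proportional to $\beta_{ij}$. Only bidder $i$ has value $1$ with probability proportional to $\alpha_i$. The same comparison applies.

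*Membership for two bidders.* Treat each type as a player, and restrict its bids to the multiples of $1/m$ that do not exceed its value. This is a polymatrix game.

Rounding a deviation up to the grid cannot decrease its winning probability, and raises the payment by at most $1/m$. If the rounded bid exceeds the value, then the deviation earned at most $1/m$ in the first place. So, for $m=\lceil2/\varepsilon_1\rceil$, an $\varepsilon_1/2$-equilibrium of the grid game is an interim $\varepsilon_1$-equilibrium. Finding one is in PPAD by [7]. $\blacksquare$
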